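\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\hta}{\hat\tau}
\newcommand{\sh}{\mathsf h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\ls}{\lesssim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\allowdisplaybreaks

\title{Optimal Strong Approximation of the Fluctuations in an\\
Evolutional Model of Two-Dimensional Young Diagrams}
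\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the dynamics of two-dimensional Young diagrams associated with
the uniform and restricted uniform statistics. Funaki, Sasada, Sauer and Xie
showed, under moment conditions on the initial data, that the fluctuations
converge in law to solutions of linear stochastic partial differential
equations. We couple the fluctuation field with the solution of such an
equation so that their distance, uniformly on bounded sets of space and time,
is $O(N^{-1/2}\log N)$. No condition is imposed on the initial diagram, and
no coupling achieves a smaller order.
\footnote{\textit{Keywords: Young diagram, exclusion process, fluctuation,
strong approximation. MSC: primary 60K35, secondary 60F17, 60H15.}}
\end{abstract}

\section{Introduction}

Funaki and Sasada \cite{FS} introduced dynamics of Young diagrams which leave
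invariant the grandcanonical ensembles of the uniform statistics (U-case) and
the restricted uniform statistics (RU-case), and proved their hydrodynamic
limits. Funaki, Sasada, Sauer and Xie \cite{FSSX} identified the
non-equilibrium fluctuations as solutions of linear stochastic partial
differential equations (SPDEs). Their theorems assert convergence in law.
They require an exponential moment of the initial height, and all moments of
the initial fluctuation and of its H\"older increments. The purpose of this
paper is to replace convergence in law by a pathwise approximation with the
optimal error, valid for every initial diagram.

Both dynamics are equivalent to weakly asymmetric simple exclusion processes,
on $\Z$ in the U-case and on a half line with a reservoir in the RU-case.
Non-equilibrium fluctuations of such processes were obtained in
\cite{DPS,DG}, and with reservoirs in \cite{GLM}. More general models are
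treated in \cite{JM,LS}. These are limit theorems without rates. The closest
quantitative results are those of Gess and Konarovskyi \cite{GK1,GK2}. For
the symmetric exclusion process on a torus, started from a product measure
with a smooth profile, they bound the error in the expectation of smooth
functionals on negative Sobolev spaces, at a fixed time in \cite{GK1} and on
path space in \cite{GK2}. In one dimension their bound is $O(N^{-1/2})$. It
does not provide a coupling or an estimate in the uniform norm, and for
smooth functionals our bound is larger by a logarithm. Couplings with a
logarithmic error go back to Koml\'os, Major and Tusn\'ady \cite{KMT} for
random walks and to Kurtz \cite{K78} for density dependent Markov chains in
finite dimension; see also \cite{Pr}. We know of no earlier result of this
precision for the space-time fluctuations of an exclusion process.

The Hopf--Cole transformation of G\"artner \cite{G} reduces the problem to
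the approximation of the driving martingales, which we do in three steps.
First, we embed the Poisson clocks in Brownian motions and read these a time
of order $\log N$ ahead of the dynamics. This yields conditionally Gaussian
noise whose variance is random but known one step in advance. Second, a
multiscale isometry turns this noise into one with the hydrodynamic variance.
The error is controlled by Hellinger distances between local averages of the
two variances. Third, a local equilibrium estimate shows that each dyadic
scale contributes a bounded amount to the variance of the error, even where
the density is close to $0$ or $1$. The random time change is that of Kurtz,
the dyadic scheme is modelled on \cite{KMT}, and the third step uses a
cancellation found by Bertini and Giacomin \cite{BG}.

In Section 2 we formulate the upper bound as Theorem \ref{thm:main}, the
lower bound as Theorem \ref{thm:low}, and the resulting limit theorem as
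Corollary \ref{cor:clt}. Section 3 reduces Theorem \ref{thm:main} to
Proposition \ref{prop:le}, which is proved in Section 4. The other two
results are proved in Section 5.

\section{Main Results}

For a partition $p=(p_i)$ put $\psi_p(u)=\sharp\{i;\,p_i>u\}$, $u\ge0$. In
the dynamics of \cite{FS} each row gains a cell at rate $\e\in(0,1)$ and
loses one at rate $1$, provided that the result is a partition (U-case) or a
partition into distinct parts (RU-case).

We describe both cases by a height function $h$. In the U-case its graph is
the image of the boundary of the diagram, continued along the two axes, under
$(u,y)\mapsto(u-y,u+y)$. In the RU-case we set $h(x)=|x|+2\psi_p(|x|)$ for
$x\in\Z$. In both cases $h(x+1)-h(x)=\pm1$ on $\Z$ and $h(x)=|x|$ for large
$|x|$, and we interpolate $h$ linearly. In the process $h_t$, a local minimum
rises by $2$ at rate $\e$ and a local maximum falls by $2$ at rate $1$. In
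the RU-case $h_t$ is even and the sites $x$ and $-x$ move together.

Let $\e=e^{-a/N}$ and $h^N(t,v)=N^{-1}h_{N^2t}(Nv)$. The hydrodynamic
equation is $\partial_t\sh=\sh''-\frac a2(1-\sh'^2)$. For a $1$-Lipschitz
initial value its solution is
\begin{equation}\label{eq:hc}
\sh=\tfrac2a\log\omega,\qquad
\omega(t,\cdot)=e^{-a^2t/4}\,g_t*e^{a\sh(0,\cdot)/2},\qquad
g_t(v)=(4\pi t)^{-1/2}e^{-v^2/4t}.
\end{equation}
The fluctuations are described by the SPDE
\begin{equation}\label{eq:spde}
\partial_t\Psi=\Psi''+a\sh'\Psi'+\sqrt{2(1-\sh'^2)}\,\dot W .
\end{equation}
Here $\dot W$ is a space-time white noise on $\R_+\times\R$ in the U-case.
In the RU-case it is the even extension of a white noise on $\R_+\times\R_+$,
which amounts to the Neumann condition at $0$. By the solution of
\eqref{eq:spde} we mean the continuous version of
\begin{gather}\label{eq:mild}
\Psi(t,v)=\int Q_{0,t}(v,w)\Psi(0,w)\,dw
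+\int_0^t\!\!\int Q_{s,t}(v,w)\sqrt{2(1-\sh'(s,w)^2)}\,W(dsdw),\\
Q_{s,t}(v,w)=e^{-a^2(t-s)/4}g_{t-s}(v-w)\,\omega(s,w)/\omega(t,v).\notag
\end{gather}
The limits in Theorems 2.1 and 2.3 of \cite{FSSX} are $\Psi(t,\sqrt2v)/\sqrt2$
with $a=\pi/\sqrt6$, and $\Psi(t,v)/2$ with $a=\pi/\sqrt{12}$, respectively.

In the two theorems below the initial diagram is deterministic, $\sh$ starts
from $h^N(0,\cdot)$, $\Psi$ starts from $0$, and
\[
\Psi^N=\sqrt N\,(h^N-\sh).
\]
We fix $T>0$ and $a_*>1$ and assume $a_*^{-1}\le a\le a_*$.

\begin{thm}[U- and RU-cases]\label{thm:main}
For every $A>0$ there is $C=C(T,a_*,A)$ with the following property. For
every $N\ge C$ and every initial diagram, the dynamics and the noise $W$ can
be constructed on one probability space so that, with probability at least
$1-N^{-A}$,
\[
|\Psi^N(t,v)-\Psi(t,v)|\le C\,\frac{\log(N+|v|)}{\sqrt N}
\qquad\text{for all } t\in[0,T],\ v\in\R .
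\]
\end{thm}

Thus, before rescaling, the boundary of the diagram stays within $O(\log N)$
cells of a Gaussian curve. The next theorem shows that this order cannot be
lowered. Let $v_N$ be a minimum point of $\sh(T,\cdot)$ in the U-case, and
let $v_N=0$ in the RU-case.

\begin{thm}[Optimality]\label{thm:low}
There is $c=c(T,a_*)>0$ such that, for $N\ge1/c$, every initial diagram and
every coupling of the dynamics with $W$,
\[
P\Bigl(\sup_{t\le T,\ |v-v_N|\le1}|\Psi^N(t,v)-\Psi(t,v)|
\ge c\,\frac{\log N}{\sqrt N}\Bigr)\ge1-e^{-\sqrt N}.
\]
\end{thm}

\begin{rem}\label{rem:a}
The values of $\e$ used in \cite{FS,FSSX} correspond to
$a=a'+O(N^{-1}\log N)$, with $a'=\pi/\sqrt6$ or $\pi/\sqrt{12}$. Theorem
\ref{thm:main} remains true if $\sh$ and $\Psi$ are defined with $a'$ in place
of $a$. This is checked at the end of Section 3.
\end{rem}

For random initial diagrams and a fixed limit profile we obtain the following.

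\begin{cor}\label{cor:clt}
Let $\e=e^{-a_N/N}$ with $\sqrt N(a_N-a)\to0$. Let $\sh$ be given by
\eqref{eq:hc} with a fixed $1$-Lipschitz initial value, even in the RU-case.
Assume that $\Psi_0^N=\sqrt N(h^N(0,\cdot)-\sh(0,\cdot))$ converges in law to
$\Psi_0$ in $C(\R)$, and that the variables
$\int e^{-\delta v^2}|\Psi_0^N(v)|dv$ are tight for each $\delta>0$. Then
$\sqrt N(h^N-\sh)$ converges in law in $D([0,T],C(\R))$ to the solution
\eqref{eq:mild} starting from $\Psi_0$, with $W$ independent of $\Psi_0$.

In the U-case, suppose also that $\sh(0,\cdot)$ comes from a $C^1$ profile
$\psi(0,u)$ with $\psi'<0$, $\psi(0,0+)=\infty$ and $\psi(0,\infty)=0$. Let
$\psi(t,\cdot)$ be the profile corresponding to $\sh(t,\cdot)$. Then
$\sqrt N(N^{-1}\psi_{p_{N^2t}}(Nu)-\psi(t,u))$ converges in law, locally
uniformly on $[0,T]\times(0,\infty)$, to $\Psi(t,v)/(1+\sh'(t,v))$, where
$v=u-\psi(t,u)$.
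\end{cor}

Assumptions 1 and 2 of \cite{FSSX} imply these hypotheses. The corollary
therefore contains the three convergence statements in Theorems 2.1--2.3
there, without the moment and H\"older conditions. As in \cite{FSSX}, $T$ is
fixed throughout. In the U-case we claim the rate only for the rotated curve.

\section{Proof of Theorem \ref{thm:main}}

We use microscopic variables. Put $\ga=a/(2N)$, so that $\e=e^{-2\ga}$, and
\[
\bar h(t,x)=N\sh(\tfrac t{N^2},\tfrac xN),\qquad
\Gamma(t,x)=\sqrt N\,\Psi(\tfrac t{N^2},\tfrac xN),\qquad
\chi=2(1-\bar h'^2).
\]
We keep the letters $\omega,Q,W$ for the rescaled objects, so that
\eqref{eq:hc} and \eqref{eq:mild} hold for $\bar h$ and $\Gamma$ with $2\ga$
in place of $a$. With $T_N=\lceil TN^2\rceil$ and $L_x=\log(N+|x|)$, we have
to show that $|h_t(x)-\bar h(t,x)-\Gamma(t,x)|\le CL_x$ for $t\le T_N$.

The constants $C$, and those implicit in $\ls$, depend only on $T,a_*,A$,
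and $N$ is large. We write $X=O_e(1)$ if $E[e^{|X|/C}]\le C$. By Jensen's
inequality this property is preserved by integration against a deterministic
measure of bounded mass. For a martingale $M$ with bounded jumps and $M_0=0$
we use Freedman's inequality \cite{Fr},
\begin{equation}\label{eq:fr}
P(|M_t|>r,\ \lan M\ran_t\le V)\le2\exp\{-r^2/(C(V+r))\}.
\end{equation}
In particular $\lan M\ran_t=O_e(1)$ implies $M_t=O_e(1)$.

A move takes place at a set $o$, which is $\{y\}$ in the U-case and
$\{y,-y\}$ in the RU-case. For a kernel or a test function we write
$\phi(o)=\sum_{y\in o}\phi(y)$. Let $I(y)$ be the indicator that $h$ has a
local extremum at $y$. The rate of the move at $o\ni y$ is
$r_o=I(y)(1+O(\ga))$. We denote the generator by $\mathcal L$ and the
compensated jump martingale of $h_t(y)$, $y\in o$, by $M_o$.

\subsection{The Hopf--Cole Transformation}

All times $\tau$ below are at most $2T_N$. Hence $\ga\ls\hta^{-1/2}$, where
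$\hta=1+\tau$. Let $\nabla$ and $\Delta$ be the forward difference and the
lattice Laplacian, acting on the variable $x$. Let $p_\tau(x,y)=p_\tau(x-y)$ be
the kernel of $\exp(\tau e^{-\ga}\Delta)$, and put
\[
k_\tau(x,y)=\hta^{-1/2}e^{-|x-y|/\sqrt{\hta}}.
\]
We use the following standard form of the local limit theorem, obtained by
shifting the contour of the Fourier integral by $\varkappa/\sqrt{\hta}$. For
every $\varkappa>0$ and $m\le2$,
\begin{equation}\label{eq:llt}
|\nabla^mp_\tau(z)|\le C_\varkappa\hta^{-\frac{m+1}2}e^{-\varkappa|z|/\sqrt{\hta}},
\qquad
|p_\tau(z)-g_{\tau'}(z')|\le C_\varkappa\hta^{-1}e^{-\varkappa|z|/\sqrt{\hta}},
\end{equation}
where $\tau'\ge1$, $|\tau-\tau'|\le1$ and $|z-z'|\le1$. Since $\varkappa$ is
arbitrary, factors $e^{C\ga|z|}$ and powers of $|z|/\sqrt{\hta}$ can be
absorbed.

Set $Z=e^{\ga h}$ and $\nu=(1-e^{-\ga})^2$. Checking the four local shapes of
$h$ gives G\"artner's identity $\mathcal LZ=e^{-\ga}\Delta Z-\nu Z$. For a
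height function $h$ define
\[
H_\tau[h]=\frac1\ga\log\bigl(e^{-\nu\tau}p_\tau*Z\bigr),\qquad
u_\tau[h]=\nabla H_\tau[h],\qquad
q_\tau[h](x,y)=\frac{p_\tau(x,y)Z(y)}{p_\tau*Z(x)} .
\]
We often drop $\tau$ and $h$. Along the process these quantities are
evaluated at $h=h_s$ and $\tau=t-s$, for a fixed $t$, and we write
$\cA=\partial_s+\mathcal L$. Let $d_o$ be the change of $H$ caused by the move
at $o$.

\begin{lem}\label{lem:ker}
The following hold uniformly in $h$, for $m=0,1,2$.
\begin{enumerate}
\item $|u|\le1$, $|\nabla^mu|\ls\hta^{-m/2}$ and $|\partial_\tau u|\ls\hta^{-1}$.
\item $|\nabla^mq|\ls\hta^{-m/2}k$ and $|\nabla(q-p)|\ls\ga k$. Moreover
$q\asymp p$ for $|x-y|\ls\sqrt{\hta}$.
\item $d_o=\beta_oq(\cdot,o)+e_o$, where $\beta_o=\pm2+O(\ga)$ has the sign of
the move and $|\nabla^me_o|\ls\ga\hta^{-(m+1)/2}k(\cdot,o)$. Moreover
$\cA H=b:=\sum_or_oe_o$.
\item $|H_\tau[h_0](x)-\bar h(\tau,x)|\ls1$, and
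$|u_\tau[h_0](x)-\bar h'(s,x')|\ls\hta^{-1/2}$ for $|s-\tau|\le1$,
$|x-x'|\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=p_\tau*Z$. Since $h$ is $1$-Lipschitz, so is $H$, and $Y\asymp Z$.
Writing $\nabla^mY=\nabla^{m-1}p_\tau*\nabla Z$ and using $|\nabla Z|\ls\ga Z$,
we get $|\nabla^mY|\ls\ga\hta^{-(m-1)/2}Y$ for $m=1,2,3$. Also
$\partial_\tau Y=e^{-\ga}\Delta Y$ and
$|Z(y)/Y(x)-1|\ls\ga(|x-y|+\sqrt{\hta})e^{\ga|x-y|}$. The product and chain
rules give (1) and (2).

We have $d_o=\ga^{-1}\log(1+\ga\beta_oq(\cdot,o))$ with
$\ga\beta_o=e^{\pm2\ga}-1$, which gives the bounds on $e_o$. G\"artner's
identity says that $\cA e^{\ga H}=0$, that is,
$\partial_sH=-\sum_or_o\beta_oq(\cdot,o)$. This proves (3).

Assertion (4) is trivial for $\tau\le2$. Otherwise apply the second bound in
\eqref{eq:llt} to the functions $Z-Z(x)$ and
$\ga^{-1}\nabla Z(y)=\int_y^{y+1}h_0'Z$, and note that
$|\nu-\ga^2|\tau\ls\ga$. The change from $(\tau,x)$ to $(s,x')$ is covered by
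\eqref{eq:cont} below.
\end{proof}

The same computation with $g_t$ in place of $p_t$ gives
\begin{equation}\label{eq:cont}
|\bar h'|\le1,\qquad|\bar h''|+|\partial_t\bar h|\ls t^{-1/2},\qquad
|\partial_t\bar h'|\ls t^{-1}.
\end{equation}
Consequently, for $\tau=t-s\ge1$,
\begin{equation}\label{eq:Q}
Q_{s,t}\ls k_\tau,\qquad|\partial_yQ_{s,t}|\ls\tau^{-1/2}k_\tau,\qquad
|\partial_sQ_{s,t}|\ls(\tau^{-1}+\ga s^{-1/2})k_\tau .
\end{equation}
Likewise, for all $\tau>0$, the functions $Q_{s,t}$,
$\sqrt\tau\,|\partial_xQ_{s,t}|$ and $\tau|\partial_tQ_{s,t}|$ are bounded by
$C\tau^{-1/2}e^{-|x-y|/\sqrt\tau}$. Integrating gives
\begin{equation}\label{eq:inc}
E[(\Gamma(t,x)-\Gamma(t',x'))^2]\ls|x-x'|+|t-t'|^{1/2}.
\end{equation}

For integers $x$ and $0\le n<t\le T_N$ put $\phi_n(y)=Q_{n,t}(x,y)$.

\begin{lem}\label{lem:lin}
We have
\begin{align*}
h_t(x)-\bar h(t,x)&=\sum_{n<t}\sum_o\phi_n(o)\bigl(M_o(n+1)-M_o(n)\bigr)+O_e(1),\\
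\Gamma(t,x)&=\sum_{n<t}\int_n^{n+1}\!\!\int\phi_n(y)\sqrt{\chi(s,y)}\,W(dsdy)+O_e(1).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{eq:Q} the error in the second line is a centered Gaussian variable
with bounded variance. For the first line consider $H_{t-s}[h_s](x)$, which
goes from $\bar h(t,x)+O(1)$ at $s=0$ to $h_t(x)$ at $s=t$. Its drift is
$O(\ga\hta^{-1/2})$ and has a bounded integral. Its martingale part has
bounded jumps and quadratic variation at most $C\int\hta^{-1/2}ds\ls N$. This
is true for real $t$ as well, so \eqref{eq:fr} shows that
\[
Y(s,t,x):=1\wedge\ga\,|H_{t-s}[h_s](x)-\bar h(t,x)|
\quad\text{satisfies}\quad NY(s,t,x)^2=O_e(1).
\]
Now $q(x,y)=p_\tau(x,y)\exp\{\ga h_s(y)-\ga H(x)-\nu\tau\}$, and $\phi_n$ has
the same form with $g$ and $\bar h$. Using \eqref{eq:llt}, \eqref{eq:cont} and
$|e^z-e^{z'}|\le e^{z\vee z'}(1\wedge|z-z'|)$, we find for $n\le s<n+1$ that
\[
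|q(x,y)-\phi_n(y)|\ls k_\tau(x,y)\bigl(\hta^{-1/2}+Y(s,s,y)+Y(s,t,x)\bigr).
\]
Moreover $d_o=\pm2q(\cdot,o)+O(\ga k)$. Hence the difference between the
martingale part and the asserted sum is a martingale with bounded jumps and
quadratic variation at most
\[
C\int_0^t\sum_yk_\tau(x,y)^2\bigl(\hta^{-1}+Y(s,s,y)^2+Y(s,t,x)^2\bigr)ds .
\]
This is $O_e(1)$, since $\int\sum_yk_\tau^2\,ds\ls N$.
\end{proof}

\subsection{Embedding in Brownian Motions}

We recall a Skorokhod embedding of the Poisson process; cf.\ \cite{Mo,AY}.
For a Brownian motion $B$, let $\si_0=0$, and let $\si_{l+1}$ be the first
time after $\si_l$ at which $B$ exceeds its minimum since $\si_l$ by $1$. Let
$\Lambda(s)$ be the total decrease of these running minima up to time $s$. Put
\[
\theta(r)=\inf\{s;\,\Lambda(s)>r\},\qquad
\Pi(r)=\sharp\{l\ge1;\,\si_l\le\theta(r)\}.
\]
At time $\theta(r)$ the Brownian motion is at its running minimum. Therefore
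$B(\theta(r))=\Pi(r)-r$, and $(\Pi,\theta)$ is a L\'evy process. The variable
$\Lambda(\si_1)$ is exponential with mean $1$, so $\Pi$ is a Poisson process
of rate $1$. Since $\si_1$ has an exponential moment, so has $\theta(1)$, and
$E[\theta(r)]=r$ by Wald's identity. Thus, for $|\la|\le1/C$,
\begin{equation}\label{eq:theta}
E[e^{\la\theta(r)}]\le e^{r(\la+C\la^2)}.
\end{equation}

Take independent copies $(B_\cc,\theta_\cc,\Pi_\cc)$, one for each clock
$\cc=(o,\pm)$. Construct $h$ by letting the number of upward or downward moves
at $o$ up to time $t$ be $\Pi_\cc(U_\cc(t))$, where $U_\cc(t)\le t$ is the
time integral of the rate of that move. With
$\Theta_\cc(t)=\theta_\cc(U_\cc(t))$ we have
\[
M_o(t)=2B_{o,+}(\Theta_{o,+}(t))-2B_{o,-}(\Theta_{o,-}(t)).
\]
For a vector $\mathbf s=(s_\cc)$ let $\mathcal B_{\mathbf s}$ be generated by
the augmented filtrations of the $B_\cc$ at the times $s_\cc$. The vector
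$\Theta(t)$ has finitely many non-zero entries. It is a stopping point, that
is, $\{\Theta(t)\le\mathbf s\}\in\mathcal B_{\mathbf s}$, because one can run
the construction until some $B_\cc$ is needed beyond $s_\cc$. We use optional
sampling and the strong Markov property at stopping points
\cite[Sections 2.8 and 6.2]{EK}: the increments of the $B_\cc$ after such a
point are independent Brownian motions, independent of its $\si$-field. In
particular, given $\cF_t:=\mathcal B_{\Theta(t)}$, the whole construction
starts afresh from $h_t$.

Define a random measure on $\Z$ and a density on $\R$ by
\[
\mu_n(y)=4\sum_\pm\bigl(\Theta_{o,\pm}(n+1)-\Theta_{o,\pm}(n)\bigr)\quad(y\in o),
\qquad\bar\mu_n(y)=\int_n^{n+1}\chi(s,y)\,ds,
\]
except that $\mu_n(0)$ is halved in the RU-case. By \eqref{eq:theta},
$\mu_n(y)=O_e(1)$. Put $\phi^\sharp=\phi$ in the U-case and
$\phi^\sharp(y)=(\phi(y)+\phi(-y))/\sqrt2$ in the RU-case. In the RU-case the
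spaces $L^2(\mu_n)$ and $L^2(\bar\mu_n)$ on which noises are defined are
understood to consist of even functions. Recall that an isonormal process on
a Hilbert space is a centered Gaussian family whose covariance is the inner
product. For example,
$\phi^\sharp\mapsto\int_n^{n+1}\!\int\phi\sqrt\chi\,W(dsdy)$ is isonormal on
$L^2(\bar\mu_n)$ in both cases.

\begin{lem}\label{lem:emb}
There are a filtration $(\cG_n)$, events $\Omega_n\in\cG_n$ and
$\cG_{n+1}$-measurable processes $\xi_n$ with the following properties.
\begin{enumerate}
\item $\Omega=\bigcap_{n<T_N}\Omega_n$ has probability at least $1-N^{-A-1}$.
\item $\mu_n^\circ:=1_{\Omega_n}\mu_n$ is $\cG_n$-measurable, and given
$\cG_n$ the process $\xi_n$ is isonormal on $L^2(\mu_n^\circ)$.
\item On $\Omega$, the first sum in Lemma \ref{lem:lin} equals
$\sum_{n<t}\xi_n(\phi_n^\sharp)+\mathcal R$, where $\mathcal R^2/L_x=O_e(1)$.
\end{enumerate}
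\end{lem}

\begin{proof}
For $\cc=(o,\pm)$ and $y\in o$ let $R_\cc=C_0L_y$. Put
\[
\cG_n=\mathcal B_{\Theta(n)+R},\qquad
\Omega_n=\{\Theta(n+1)\le\Theta(n)+R\}.
\]
Each $U_\cc$ grows by at most $1$ in unit time. So (1) follows from
\eqref{eq:theta} and a union bound if $C_0$ is large. As $\Theta(n+1)$ is a
stopping point, $\Omega_n$ and $\mathbf a=1_{\Omega_n}(\Theta(n+1)-\Theta(n))$
are $\cG_n$-measurable. Hence, given $\cG_n$, the variables
\[
\xi_{n,\cc}=B_\cc(\Theta_\cc(n)+R_\cc+\mathbf a_\cc)-B_\cc(\Theta_\cc(n)+R_\cc)
\]
are independent and centered Gaussian with variances $\mathbf a_\cc$. They are
$\cG_{n+1}$-measurable. Then (2) holds for
$\xi_n(\phi^\sharp)=2\sum_o\phi(o)(\xi_{n,o,+}-\xi_{n,o,-})$.

Let $\zeta_\cc(n)=B_\cc(\Theta_\cc(n)+R_\cc)-B_\cc(\Theta_\cc(n))$. For each
$n$ these are independent centered Gaussian variables with variances $R_\cc$.
On $\Omega$, $\xi_{n,\cc}$ is the increment of $B_\cc(\Theta_\cc)$ over
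$[n,n+1]$ plus $\zeta_\cc(n+1)-\zeta_\cc(n)$. Summation by parts, with
$\phi_{-1}=\phi_t=0$, gives (3) with
\[
\mathcal R=2\sum_{n=0}^t\sum_o(\phi_n-\phi_{n-1})(o)
\bigl(\zeta_{o,+}(n)-\zeta_{o,-}(n)\bigr).
\]
The $n$-th term is centered Gaussian. We have $L_y\le L_x+|x-y|/N$. By
\eqref{eq:Q} the standard deviation of this term is $O(\sqrt{L_x})$ for
$n=0,t$, and otherwise at most
\[
C\sqrt{L_x}\,(t-n)^{-1/4}\bigl((t-n)^{-1}+\ga n^{-1/2}\bigr).
\]
These bounds sum to $O(\sqrt{L_x})$. The triangle inequality for the
subgaussian norm completes the proof.
\end{proof}

\subsection{Matching Two Gaussian Noises}

Let $\kappa_0$ be a smooth even probability density supported in $[-1,1]$.
Let $\pi_j$ be the uniform density on $[-2^j,2^j]$ and
$\kappa_{j+1}=\kappa_j*\pi_j$. Then $\kappa_j$ is even and supported in
$[-2^j,2^j]$. Differentiating two of the last three uniform factors shows that
\begin{equation}\label{eq:kappa}
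\|\kappa_j\|_\infty\ls2^{-j},\qquad\|\kappa_j''\|_\infty\ls2^{-3j}.
\end{equation}
Let $J=J_n$ be the largest integer with $4^J\le n\vee1$. For $j\le J$ put
\[
\delta_{n,j}(y)=2^{j/2}\Bigl(\sqrt{\mu_n*\kappa_j(y)}-\sqrt{\bar\mu_n*\kappa_j(y)}\Bigr).
\]
We write $\lan\cdot\ran$ for an average over $y$ with respect to a
deterministic probability measure, which may change from term to term. Let
$\rho(z)=\min(z,1/z)^{1/2}$.

\begin{lem}\label{lem:match}
Fix $n$. There are a separable Hilbert space $\mathcal H$ and linear
isometries $\cT^\mu:L^2(\mu)\to\mathcal H$, for $\mu=\bar\mu_n$ and for all
finitely supported $\mu$ on $\Z$, which depend measurably on $\mu$ and satisfy,
with $\si=\sqrt{1+t-n}$,
\begin{equation}\label{eq:match}
\|\cT^{\mu_n}\phi_n^\sharp-\cT^{\bar\mu_n}\phi_n^\sharp\|^2\ls
\frac{\lan1+\mu_n\ran}{\si^3}
+\frac1{\si^2}\sum_{j<J}\rho\Bigl(\frac{2^j}\si\Bigr)\lan\delta_{n,j}^2\ran
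+\frac{\lan\delta_{n,J}^2\ran}{\si2^J}.
\end{equation}
\end{lem}

\begin{proof}
We drop $n$, write $\mu^j=\mu*\kappa_j$, and work on the full spaces
$L^2(\mu)$. By linearity and symmetry it suffices to treat $\phi=\phi_n$
instead of $\phi_n^\sharp$.

\emph{The isometries.} For $\psi\in L^2(\mu^j)$ put
\[
P_j^\mu\psi=\frac{(\psi\mu^j)*\pi_j}{\mu^{j+1}},\qquad
D_j^\mu\psi(y,z)=\bigl(\psi(z)-P_j^\mu\psi(y)\bigr)\sqrt{\pi_j(y-z)\mu^j(z)},
\]
with $0/0=0$. Since $P_j^\mu$ is a conditional expectation,
\[
\|\psi\|^2_{L^2(\mu^j)}=\|D_j^\mu\psi\|^2_{L^2(dydz)}
+\|P_j^\mu\psi\|^2_{L^2(\mu^{j+1})}.
\]
We use these definitions also for $j=-1$. In that case $\pi_{-1}=\kappa_0$,
the measure $dz$ is replaced by the sum of the Lebesgue and counting measures,
and $\mu^{-1}$ is the density of $\mu$ with respect to this sum. Define
recursively
\[
\cT_J^\mu\psi=\psi\sqrt{\mu^J},\qquad
\cT_j^\mu\psi=D_j^\mu\psi\oplus\cT_{j+1}^\mu P_j^\mu\psi,\qquad
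\cT^\mu=\cT_{-1}^\mu .
\]
These are isometries into spaces which do not depend on $\mu$.

Let $\psi_{-1}=\phi$ and $\psi_{j+1}=P_j^{\bar\mu}\psi_j$, so that
$\psi_j=(\phi\bar\mu)*\kappa_j/\bar\mu^j$ for $j\ge0$. These functions are
deterministic. As $\cT_{j+1}^\mu$ is an isometry, induction gives
\begin{gather*}
\|\cT^\mu\phi-\cT^{\bar\mu}\phi\|\le\sum_{j=-1}^{J-1}E_j
+\bigl\|\psi_J(\sqrt{\mu^J}-\sqrt{\bar\mu^J})\bigr\|_2,\\
E_j=\|D_j^\mu\psi_j-D_j^{\bar\mu}\psi_j\|
+\|P_j^\mu\psi_j-\psi_{j+1}\|_{L^2(\mu^{j+1})}.
\end{gather*}
Both terms of $E_{-1}$ involve only differences of values of $\phi$ at
distance at most $2$. So $E_{-1}^2\ls\si^{-3}\lan1+\mu\ran$ by \eqref{eq:Q}.

\emph{One step.} Fix $j\ge0$ and $y$. Consider the following functions of $z$,
with $|\cdot|$ and $(\cdot,\cdot)$ the norm and inner product of $L^2(dz)$:
\[
\mathbf e=\sqrt{\pi_j(y-z)\mu^j(z)},\qquad
\bar{\mathbf e}=\sqrt{\pi_j(y-z)\bar\mu^j(z)},\qquad
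\vartheta_y=\psi_j(z)-\psi_{j+1}(y).
\]
Put $s_y=|\vartheta_y\bar{\mathbf e}|/|\bar{\mathbf e}|$. We have
$(\vartheta_y\bar{\mathbf e},\bar{\mathbf e})=0$. For $\mathbf e\ne0$, it follows that
\begin{align*}
|P_j^\mu\psi_j(y)-\psi_{j+1}(y)|\,|\mathbf e|
=\frac{|(\vartheta_y\mathbf e,\mathbf e)|}{|\mathbf e|}
&\le|\vartheta_y(\mathbf e-\bar{\mathbf e})|
+\Bigl|\Bigl(\vartheta_y\bar{\mathbf e},
\frac{\mathbf e}{|\mathbf e|}-\frac{\bar{\mathbf e}}{|\bar{\mathbf e}|}\Bigr)\Bigr|\\
&\le|\vartheta_y(\mathbf e-\bar{\mathbf e})|+2s_y|\mathbf e-\bar{\mathbf e}| .
\end{align*}
Also $D_j^\mu\psi_j-D_j^{\bar\mu}\psi_j=\vartheta_y(\mathbf e-\bar{\mathbf e})
-(P_j^\mu\psi_j-\psi_{j+1})(y)\,\mathbf e$. Integrating over $y$, we obtain
\[
E_j^2\ls2^{-j}\int w_j(z)\delta_j(z)^2dz,\qquad
w_j(z)=\int\pi_j(y-z)\bigl(\vartheta_y(z)^2+s_y^2\bigr)dy .
\]

\emph{The weights.} The value $\psi_j(z)$ is an average of $\phi$ over
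$[z-2^j,z+2^j]$. If $2^j\le\si$, then \eqref{eq:Q} bounds $|\vartheta_y(z)|$
and $s_y$ by $C2^j\si^{-1}k_{t-n}(x,y)$, for $|y-z|\le2^j$. Thus
$\int w_j\ls4^j\si^{-3}$. For the other scales we claim that
\begin{equation}\label{eq:l1}
\int\psi_j\ls1,\qquad 0\le j\le J .
\end{equation}
This is clear if $2^j\le\si$, so let $4^j\le n$. We have
$\chi=2\omega_+\omega_-/\omega^2$, where
\[
\omega_\pm(s,\cdot)=e^{-\ga^2s}g_s*\bigl((1\pm h_0')e^{\ga h_0}\bigr)>0 .
\]
The functions $\log\omega_\pm(s,z)+z^2/4s$ are convex, and $\log\omega$ is
$\ga$-Lipschitz. Take tangent lines at $z$ and average over $s\in[n,n+1]$ with
Jensen's inequality. We find a number $\varsigma=\varsigma(z)$ such that
$\bar\mu(z')\gtrsim\bar\mu(z)e^{\varsigma(z'-z)}$ for $|z'-z|\le2\sqrt n$.
Hence
\[
\bar\mu^j(y)\gtrsim\bar\mu(z)e^{\varsigma(y-z)}\int\kappa_j(r)e^{-\varsigma r}dr
\quad\text{for }|y-z|\le2^j,
\]
and so $\int\kappa_j(y-z)\bar\mu(z)/\bar\mu^j(y)\,dy\ls1$. Multiplying by
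$\phi(z)$ and integrating proves \eqref{eq:l1}.

Now $0\le\psi_j\ls\si^{-1}$ and
$s_y^2\le P_j^{\bar\mu}(\psi_j^2)(y)\ls\si^{-1}\psi_{j+1}(y)$. So \eqref{eq:l1}
gives $\int w_j\ls\si^{-1}$ for all $j<J$, and $\int\psi_J^2\ls\si^{-1}$.
Altogether $E_j^2\ls\si^{-2}\rho(2^j/\si)^2\lan\delta_j^2\ran$. Since
$\sum_j\rho(2^j/\si)\ls1$, Schwarz's inequality yields \eqref{eq:match}.
\end{proof}

The next proposition is the local equilibrium estimate. Its proof is given in
Section 4.

\begin{prop}\label{prop:le}
For $n<T_N$, $0\le j\le J_n$ and $y\in\R$,
\[
\delta_{n,j}(y)^2\ls\sum_{i=j}^{J_n+1}2^{(j-i)/2}X_{n,j,i}(y),
\]
where $X_{n,j,i}(y)\ge0$ is $\cF_{n+1}$-measurable and
$E[e^{X_{n,j,i}(y)}\mid\cF_{(n-4^i)\vee0}]\le C$.
\end{prop}

To add up the scales without losing a logarithm, we use H\"older's inequality
along a fractional colouring, as in Janson \cite{J}.

\begin{lem}\label{lem:hol}
Let finitely many $X_l\ge0$ be given, with $X_l$ measurable for $\cF_{s_l'}$
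and $E[e^{X_l}\mid\cF_{s_l}]\le C_0$, where $s_l<s'_l$. Let $w_l\ge0$ satisfy
$\sum_lw_l1_{\{s_l<s\le s_l'\}}\le1$ for all $s$. Then
$E[\exp\sum_lw_lX_l]\le C_0^{\sum_lw_l}$.
\end{lem}

\begin{proof}
By approximation from below we may assume $w_l=m_l/m$ with integers $m_l,m$.
Take $m_l$ copies of $(s_l,s_l']$. No point is covered more than $m$ times.
Colouring greedily in the order of left endpoints therefore splits the copies
into $m$ families of disjoint intervals. Apply H\"older's inequality to the
families, and successive conditioning within each family.
\end{proof}

\begin{lem}\label{lem:V}
Let $V$ be the sum over $n<t$ of the right hand side of \eqref{eq:match}. Then
$E[e^{V/C}]\le N^C$.
\end{lem}

\begin{proof}
The coefficients of the first and last terms in \eqref{eq:match} have bounded
sums, because $\sum_{n<t}(t-n)^{-1/2}(1+n)^{-1/2}\ls1$. These terms therefore
contribute $O_e(1)$. For the others use Proposition \ref{prop:le}. The variable
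$\lan X_{n,j,i}\ran$ has the interval $((n-4^i)\vee0,n+1]$ and the weight
$\si^{-2}\rho(2^j/\si)2^{(j-i)/2}$. The total weight is at most
$C\sum_n(t-n)^{-1}\ls\log N$. If the interval contains $s$, then $n\ge s-1$ and
$2^i\gtrsim d:=\sqrt{2+n-s}$. The sum of $2^{(j-i)/2}$ over such $i\ge j$ is at
most $C(2^j/d)^{1/4}$. Hence the weight covering $s$ is at most
\[
C\sum_n\si^{-2}(\si/d)^{1/4}
\ls\sum_{s-1\le n<t}(t-n)^{-7/8}(2+n-s)^{-1/8}\ls1 .
\]
Lemma \ref{lem:hol} and Schwarz's inequality finish the proof.
\end{proof}

\subsection{Construction of the Coupling}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $n$ take an isonormal process $\mathsf X_n'$ on the space $\mathcal H$
of Lemma \ref{lem:match}, independent of everything else. Write
$\eta\in\mathcal H$ as $\cT^{\mu_n^\circ}\eta_1+\eta_2$, where
$\eta_1\in L^2(\mu_n^\circ)$ and $\eta_2$ is orthogonal to the image of that
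space. Set
\[
\mathsf X_n(\eta)=\xi_n(\eta_1)+\mathsf X_n'(\eta_2).
\]
By Lemma \ref{lem:emb}, given
$\cG_n'=\cG_n\vee\si(\mathsf X_l';\,l<n)$ this is an isonormal process on
$\mathcal H$, and it is $\cG'_{n+1}$-measurable. So $\mathsf X_n$ is
independent of $\cG_n'$. Hence the processes $\mathsf X_n\circ\cT^{\bar\mu_n}$
are independent and isonormal on $L^2(\bar\mu_n)$. After one more enlargement
of the probability space, there is a noise $W$ with
\[
\int_n^{n+1}\!\!\int\phi(y)\sqrt{\chi(s,y)}\,W(dsdy)
=\mathsf X_n(\cT^{\bar\mu_n}\phi^\sharp)
\]
for all $n<T_N$ and all $\phi$. This defines the coupling.

Fix integers $t$ and $x$. By Lemmas \ref{lem:lin} and \ref{lem:emb}, on
$\Omega$,
\[
h_t(x)-\bar h(t,x)-\Gamma(t,x)=\sum_{n<t}\mathsf X_n(\eta_n)+\mathcal R+O_e(1),
\qquad\eta_n=\cT^{\mu_n^\circ}\phi_n^\sharp-\cT^{\bar\mu_n}\phi_n^\sharp .
\]
As $\eta_n$ is $\cG_n$-measurable, the sum is a martingale with conditionally
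Gaussian increments. Therefore
\[
P\Bigl(\Bigl|\sum_n\mathsf X_n(\eta_n)\Bigr|>r,\ \sum_n\|\eta_n\|^2\le r'\Bigr)
\le2e^{-r^2/2r'}.
\]
On $\Omega$ we have $\sum_n\|\eta_n\|^2\ls V$. Take $r'=C_1L_x$ and $r=C_2L_x$
with large constants, and apply Lemma \ref{lem:V}. We obtain
\[
P\bigl(\Omega\cap\{|h_t(x)-\bar h(t,x)-\Gamma(t,x)|>CL_x\}\bigr)\le(N+|x|)^{-A-5}.
\]
On a unit square of space-time, the oscillation of $\bar h$ is bounded by
\eqref{eq:cont}. That of $h$ is $O_e(1)$, since the rates are bounded. That of
$\Gamma$ is $O_e(1)$, by \eqref{eq:inc} and Gaussian chaining. A union bound
over the integers $t\le T_N$ and $x\in\Z$ completes the proof.
\end{proof}

To verify Remark \ref{rem:a}, differentiate \eqref{eq:hc} with respect to $a$.
The derivatives of $\sh$ and $\sh'$ are bounded, and that of $Q_{s,t}$ obeys
the same bound as $Q_{s,t}$. Changing $a$ to $a'$ thus changes $\bar h$ by
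$O(N|a-a'|)=O(\log N)$. Since $(\sqrt\chi-\sqrt{\tilde\chi})^2\le|\chi-\tilde\chi|$,
it changes $\Gamma(t,x)$ by a centered Gaussian variable of variance
$O(N|a-a'|)=O(\log N)$. The same union bound applies.

\section{Proof of Proposition \ref{prop:le}}

For a random variable $X\ge0$ and a number $F\ge0$ we write $X\approx F$ if
\[
E[e^{\la(X-F)}]\le Ce^{C\la^2F}\qquad\text{for }|\la|\le1/C .
\]
This implies $(\sqrt X-\sqrt F)^2=O_e(1)$. Indeed, $|\sqrt X-\sqrt F|>r$ forces
$|X-F|\ge r(r\vee\sqrt F)$, and we apply Chebyshev's inequality with $|\la|$ a
small multiple of $r/(r\vee\sqrt F)$.

Let $\ell=2^j\le\sqrt{T_N}$, so that $\ga\ls1/\ell$. Let
$\fa(x)=\ell\kappa_j(y_0-x)$ for some $y_0\in\R$. By \eqref{eq:kappa}, $\fa$ is
bounded and $|\fa''|\ls\ell^{-2}$. Since $\fa\ge0$, the function $\sqrt\fa$ is
$C/\ell$-Lipschitz, and in particular
\begin{equation}\label{eq:fa}
\fa(x)\le2\fa(y)+C|x-y|^2/\ell^2 .
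\end{equation}
Define
\[
f_\tau[h](x)=\tfrac12\bigl(1-u(x)u(x-1)\bigr),\qquad
F=\sum_x\fa(x)f(x),\qquad S=\sum_x\fa(x)I(x).
\]
Since $f_0=I$, the function $F$ interpolates between the weighted number $S$ of
corners and its hydrodynamic value. We write $S_s$ for $S$ evaluated at $h_s$,
and $\bar F_t=\sum_x\fa(x)f_t[h_0](x)$. We also need
\[
\tilde S=\sum_{x,y}\fa(x)k(x,y)I(y),\qquad F^*=F+\hta/\ell,\qquad
D=\sum_x\fa(x)^2(\Delta H(x))^2,\qquad G=\tau D .
\]
For a functional $X$, let $\nabla_oX$ be its change under the move at $o$, and
put $[X]=\sum_or_o(\nabla_oX)^2$. If the changes $\nabla_oX$ are bounded, then
\begin{equation}\label{eq:exp}
e^{-X}\cA e^X\le\cA X+C[X].
\end{equation}

\subsection{Deterministic Estimates}

\begin{lem}\label{lem:det}
Uniformly in $h$,
\begin{gather}
\sum_yq(x,y)I(y)\ls f(x),\qquad S+\tilde S\ls F^*,\label{eq:self}\\
(\Delta H(x))^2\ls\frac{f(x)}{\hta}+\frac1{\hta^2},\qquad
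|q(x\pm1,y)-q(x,y)|^2\ls\frac{k(x,y)q(x,y)}{\hta}+\frac{k(x,y)^2}{\hta^2}.
\label{eq:gl}
\end{gather}
\end{lem}

\begin{proof}
From $e^{\ga u(x)}=\sum_yq(x,y)e^{\ga\nabla h(y)}$ we get
\begin{equation}\label{eq:pm}
1\pm u(x)\asymp\sum_yq(x,y)1_{\{\nabla h(y)=\pm1\}}.
\end{equation}
At a corner $y$ the slopes $\nabla h(y)$ and $\nabla h(y-1)$ have opposite
signs, and $q(x,y)\le e^{2\ga}q(x-1,y-1)$. Hence
\[
\sum_yq(x,y)I(y)\ls2-|u(x)+u(x-1)|\le4f(x).
\]
Summing \eqref{eq:fa} over $x$ in the support of $\fa$ gives
$\tilde S\ls S+\hta/\ell$. Next use $\sum_xq(x,y)\gtrsim1$, and \eqref{eq:fa}
with $x$ and $y$ exchanged, summed over $y$ in the support. This gives
$S\ls\sum_{x,y}\fa(x)q(x,y)I(y)+\hta/\ell\ls F^*$.

Suppose that $w\ge0$, $w(x)\ls M\hta$, and $|\Delta w|\le M$ within distance
$C\sqrt{\hta}$ of $x$. Taylor's formula gives
$|w(x\pm1)-w(x)|\le w(x)/r+CMr$ for integers $1\le r\ls\sqrt{\hta}$. Optimizing,
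$|w(x\pm1)-w(x)|^2\ls Mw(x)+M^2$. Apply this to $w=1\pm u$ with $M=C/\hta$,
noting that $1-|u(x)|\le2f(x)$, and to $w=q(\cdot,y)$ with $M=Ck(x,y)/\hta$.
This proves \eqref{eq:gl}.
\end{proof}

The main term in the drift of $F$ involves the kernel
\[
K(\tau)=2\sum_z\nabla p_\tau(z)\nabla p_\tau(z-1).
\]
We have $|K|\ls\hta^{-3/2}$. As in \cite[Appendix A]{BG},
\begin{equation}\label{eq:K}
\int_0^\infty K=0,\qquad\int_0^\infty|K|\le\theta_0<1,
\end{equation}
where $\theta_0$ is an absolute constant. Indeed,
$K=-e^\ga\frac d{d\tau}p_{2\tau}(1)$. By Schwarz's inequality
$|K|\le2\|\nabla p_\tau\|_2^2=-e^\ga\frac d{d\tau}p_{2\tau}(0)$, with strict
inequality near $\tau=0$. So $e^{-\ga}\int|K|$ is less than $1$. It does not
depend on $\ga$ by scaling, and \eqref{eq:K} follows for large $N$.

Put $\iota=1$ if we are in the RU-case and the support of $\fa$ meets
$[-\ell,\ell]$, and $\iota=0$ otherwise. Let
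$\zeta(\tau)=\hta^{-3/2}+\ell^{-2}$.

\begin{lem}\label{lem:gen}
For $\tau\le2\ell^2$ the changes $\nabla_oF$ and $\nabla_oG$ are bounded, and
\begin{align}
[F]+[G]&\ls D+\zeta F^*,\label{eq:qv}\\
\cA G&\le-D+C\zeta F^*,\label{eq:AG}\\
|\cA F+KS|&\ls\ell^{-1/2}\hta^{-1}\sqrt{F^*}+\ell^{-2}+\iota\hta^{-1}.\label{eq:AF}
\end{align}
\end{lem}

\begin{proof}
We use Lemma \ref{lem:ker} throughout. With $d=d_o$,
\[
\nabla_oF=-\frac12\sum_x\fa(x)\bigl\{u(x-1)\nabla d(x)+u(x)\nabla d(x-1)
+\nabla d(x)\nabla d(x-1)\bigr\}.
\]
Sum the first two terms by parts. We have $|d|\ls q(\cdot,o)$ and
$|\fa(x\pm1)-\fa(x)|\ls\ell^{-1}\sqrt{\fa(x)}+\ell^{-2}1_\Sigma(x)$, where
$\Sigma$ is an interval of length $O(\ell)$. Therefore
\[
|\nabla_oF|\ls\frac1\ell\sum_x\sqrt{\fa(x)}\,q(x,o)
+\frac1{\ell^2}\sum_{x\in\Sigma}k(x,o)
+\sum_x\fa(x)\bigl(|\Delta H(x)|+\hta^{-3/2}\bigr)k(x,o).
\]
Since $|\Delta d|\ls\hta^{-1}k$, the last sum also bounds
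$\nabla_oG=\tau\sum\fa^2(2\Delta H\Delta d+(\Delta d)^2)$. All these terms are
bounded. Square them, apply Schwarz's inequality and sum over $o$ with the
weights $r_o$. By \eqref{eq:self} the result is at most
$C(\ell^{-2}F+\ell^{-3}+D+\hta^{-3}\tilde S)$, which proves \eqref{eq:qv}.

Next,
\[
\cA G=-D+2\tau\sum_x\fa^2\Delta H\Delta b+\tau\sum_or_o\sum_x\fa^2(\Delta d_o)^2
\le-D+C(\ga\hta^{-1}+\hta^{-3/2})\tilde S,
\]
which gives \eqref{eq:AG}.

In $\cA F$, the terms containing $\nabla b$ are $O(\ga\hta^{-1}\tilde S)$. In the
quadratic term we insert $\nabla d_o=\pm2\nabla p(\cdot,o)+O(\ga k)$ and obtain
\[
\cA F=-2\sum_yI(y)\sum_x\fa(x)\nabla p(x,y)\nabla p(x-1,y)
+O(\ga\hta^{-1}\tilde S)+\mathcal C .
\]
Here $\mathcal C$ is present only in the RU-case and collects the products of
the contributions of $y$ and $-y$. Since $|x-y|+|x+y|\ge|x|+|y|$,
\[
|\mathcal C|\ls\hta^{-1}\sum_{x,y}\fa(x)k(x,y)k(x,-y)
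\ls\hta^{-1}\sum_x\fa(x)k(x,0)\ls\iota\hta^{-1}+\ell^{-2}.
\]
Replacing $\fa(x)$ by $\fa(y)$ turns the main term into $-KS$. We have
$|\fa(x)-\fa(y)|\ls\ell^{-1}|x-y|(\sqrt{\fa(x)}+\sqrt{\fa(y)})$ and
$|x-y|k(x,y)\le1$. So the cost of the replacement is at most
\[
\frac C{\ell\hta}\sum_{x,y}I(y)k(x,y)\bigl(\sqrt{\fa(x)}+\sqrt{\fa(y)}\bigr)
\ls\frac{\sqrt{\ell(S+\tilde S)}}{\ell\hta}.
\]
The term $\ga\hta^{-1}\tilde S$ obeys the same bound, because $\ga\ls1/\ell$ and
$\tilde S\ls\ell$. Now \eqref{eq:AF} follows from \eqref{eq:self}.
\end{proof}

\subsection{Exponential Estimates}

Put
\[
\mathcal E_t=S_t+\int_0^tK(t-s)S_s\,ds-\bar F_t .
\]

\begin{lem}\label{lem:E}
For $\ell^2/2\le t\le2\ell^2$ and $|\la|\le1/C$ we have
$E[e^{\la\mathcal E_t}]\le Ce^{C\la^2\bar F_t}$.
\end{lem}

\begin{proof}
With $\tau=t-s$ consider
\[
\Xi_s=\bigl(\la+\la^2\alpha(\tau)\bigr)F+C_1\la^2G+\la\int_0^sK(t-r)S_r\,dr,
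\qquad\alpha(\tau)=\exp\Bigl\{C_2\int_0^\tau\zeta\Bigr\}-1 .
\]
The function $\alpha$ is bounded on $[0,2\ell^2]$. The constants $C_1,C_2$ are
chosen below, and then $\la$ is restricted by $|\la|(C_1+\sup\alpha)\le1$. Thus
$[\Xi]\ls\la^2([F]+[G])$ with a constant independent of $C_1$ and $C_2$.

Apply \eqref{eq:exp} and Lemma \ref{lem:gen}. Choose $C_1$ so large that the
term $-C_1\la^2D$ from \eqref{eq:AG} cancels the multiple of $\la^2D$ from
\eqref{eq:qv}. The term $-\la KS$ is cancelled by the integral in $\Xi$, and
$|KS|\ls\zeta F^*$. Moreover
\[
|\la|\ell^{-1/2}\hta^{-1}\sqrt{F^*}\le\la^2\hta^{-3/2}F^*+\ell^{-1}\hta^{-1/2}.
\]
We arrive at
\[
e^{-\Xi}\cA e^\Xi\le-\la^2\alpha'F+C_3\la^2(1+\alpha)\zeta F^*
+C\ell^{-1}\hta^{-1/2}+C|\la|\iota\hta^{-1},
\]
where $C_3$ does not depend on $C_2$. Take $C_2=C_3$. Then the terms containing
$F$ cancel, and the remaining part of $\zeta F^*$ is
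$\zeta\hta/\ell\ls\ell^{-1}\hta^{-1/2}$. Integrating over $s$ gives
\[
\log E[e^{\Xi_t}]\le\Xi_0+C+C|\la|\iota\log(2\ell).
\]
We have $\Xi_t=\la(\mathcal E_t+\bar F_t)$. By \eqref{eq:gl}, $G\ls\bar F_t+1$ at
$s=0$, so $\Xi_0\le\la\bar F_t+C\la^2\bar F_t+C$.

Finally let $\iota=1$. As $h_0$ is even, half of its slopes in $[-\ell,\ell]$ are
positive and half are negative. By \eqref{eq:pm} and the local limit theorem,
$f_t[h_0]\gtrsim1$ on the support of $\fa$. Hence $\bar F_t+1\gtrsim\ell$, and
$|\la|\log(2\ell)\ls1+\la^2\bar F_t$.
\end{proof}

\begin{lem}\label{lem:S}
We have $S_t\approx\bar F_t$ for $\ell^2\le t\le2\ell^2$. Moreover
$\frac14\sum_x\fa(x)\mu_{\ell^2}(x)\approx\bar F_{\ell^2}$.
\end{lem}

\begin{proof}
Let $w=\sum_{m\ge1}(-K)^{*m}$, with convolution on $[0,\infty)$. By
\eqref{eq:K}, $\int w=0$ and $\int|w|\ls1$. If $m$ lags add up to more than
$\tau$, one of them exceeds $\tau/m$. Hence
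\[
\int_\tau^\infty|w|\le\sum_{m\ge1}m\theta_0^{m-1}\int_{\tau/m}^\infty|K|\ls\tau^{-1/2}.
\]
Solving the convolution equation for $S$, we have
\[
S_t=\mathcal E_t+\bar F_t+\int_0^tw(t-s)(\mathcal E_s+\bar F_s)\,ds .
\]
Since $|\mathcal E_s+\bar F_s|\ls\ell$, the range $s\le t/2$ contributes $O(1)$.
For $s\ge t/2$, Lemma \ref{lem:ker}(1) gives $|\bar F_s-\bar F_t|\ls(t-s)/\ell$.
Thus
\[
\int_{t/2}^t|w(t-s)|\,|\bar F_s-\bar F_t|\,ds\ls\frac{\sqrt t}\ell\ls1,\qquad
\bar F_t\int_0^{t/2}w=-\bar F_t\int_{t/2}^\infty w=O(1).
\]
It follows that
\[
S_t-\bar F_t=\mathcal E_t+\int_{t/2}^tw(t-s)\mathcal E_s\,ds+O(1).
\]
H\"older's inequality and Lemma \ref{lem:E} now give $S_t\approx\bar F_t$.

Write $X=\frac14\sum_x\fa(x)\mu_{\ell^2}(x)$ as
$\sum_\cc\fa_\cc(\Theta_\cc(\ell^2+1)-\Theta_\cc(\ell^2))$, with bounded
deterministic $\fa_\cc\ge0$. Let $X'$ be the same sum with $U_\cc$ in place of
$\Theta_\cc$. Then $X'=\int_{\ell^2}^{\ell^2+1}S_s\,ds+O(1)$. The error comes
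from $r_o=I(y)(1+O(\ga))$ and, in the RU-case, from the site $0$. By the first
assertion and H\"older's inequality, $X'\approx\bar F_{\ell^2}$. By
\eqref{eq:theta} and optional sampling,
$E[e^{\la(X-X')-C\la^2X'}]\le1$ for small $|\la|$. Schwarz's inequality combines
these two bounds into $X\approx\bar F_{\ell^2}$.
\end{proof}

For lags longer than $\ell^2$ a pointwise estimate is enough.

\begin{lem}\label{lem:pt}
Let $\ell^2\le t\le4\ell^2$ and $t\le T_N$. For every $x$,
$\ell f_{\ell^2}[h_{t-\ell^2}](x)\approx\ell f_t[h_0](x)$.
\end{lem}

\begin{proof}
Let $Y=\ell f_\tau[h_s](x)$ with $\tau=t-s\in[\ell^2,t]$. Its changes are at most
\[
C\ell\bigl(|\nabla q(x,o)|+|\nabla q(x-1,o)|\bigr)\ls1/\ell .
\]
By \eqref{eq:gl} and \eqref{eq:self},
$[Y]\ls\ell^2(\hta^{-3/2}f+\hta^{-5/2})\ls\ell^{-2}(Y+1)$. By Lemma
\ref{lem:ker}(3), $|\cA Y|\ls\ell(\ga\hta^{-1}+\hta^{-3/2})\ls\ell^{-2}$. Put
$\Xi=(\la+C_1\la^2(\tau-\ell^2)/\ell^2)Y$. For large $C_1$ and small $|\la|$,
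\eqref{eq:exp} gives $e^{-\Xi}\cA e^\Xi\le C\ell^{-2}$. Integrate over
$0\le s\le t-\ell^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:le}]
For $n=0$ the assertion follows from $\mu_0(x)=O_e(1)$. Let $n\ge1$,
$\ell=2^j$, $y_0=y$ and $J=J_n$. For $j\le i\le J+1$ put
\[
s_i=(n-4^i)\vee0,\qquad f^{(i)}=f_{n-s_i}[h_{s_i}],\qquad
F^{(i)}=\sum_x\fa(x)f^{(i)}(x).
\]
We have $\ell\,\mu_n*\kappa_j(y)=\sum_x\fa(x)\mu_n(x)$. Lemma \ref{lem:S}, applied
from time $s_j$, shows that
\[
X_j:=\Bigl(\sqrt{\ell\,\mu_n*\kappa_j(y)}-2\sqrt{F^{(j)}}\Bigr)^2
\]
is $O_e(1)$ conditionally on $\cF_{s_j}$. For $j<i\le J+1$ the triangle inequality
gives
\[
\Bigl(\sqrt{F^{(i-1)}}-\sqrt{F^{(i)}}\Bigr)^2\le2^{j-i}X_i,\qquad
X_i:=\frac1\ell\sum_x\fa(x)\,2^i\Bigl(\sqrt{f^{(i-1)}(x)}-\sqrt{f^{(i)}(x)}\Bigr)^2 .
\]
Apply Lemma \ref{lem:pt} from time $s_i$, with $2^{i-1}$ in place of $\ell$. It
shows that $X_i$ is $O_e(1)$ conditionally on $\cF_{s_i}$. Finally $s_{J+1}=0$.
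Lemma \ref{lem:ker}(4) and $\ell\le\sqrt n$ give
$4F^{(J+1)}=\ell\,\bar\mu_n*\kappa_j(y)+O(1)$. Therefore
\[
|\delta_{n,j}(y)|\ls1+\sum_{i=j}^{J+1}2^{(j-i)/2}\sqrt{X_i}.
\]
Schwarz's inequality proves the proposition, with $X_{n,j,i}(y)=(1+X_i)/C$.
\end{proof}

\section{Proofs of Theorem \ref{thm:low} and Corollary \ref{cor:clt}}

The lower bound rests on a comparison of Erd\H os--R\'enyi type, as for random
walks: somewhere the Gaussian field is steeper than any height function.

\begin{proof}[Proof of Theorem \ref{thm:low}]
We use the notation of Section 3. Let $x_0=Nv_N$, $\ell=c_0\log N$ and
$t_i=TN^2-(N-i)\ell^2$ for $0\le i\le N$. Since $\bar h'(t_N,x_0)=0$,
\eqref{eq:cont} shows that $\chi\ge1$ on $[t_0,t_N]\times[x_0,x_0+\ell]$ for
large $N$. Put
\[
Y_i=\Gamma(t_i,x_0+\ell)-\Gamma(t_i,x_0).
\]
Consider the set of $(s,y)$ with $\ell^2/20\le t_i-s\le\ell^2/10$ and
$0\le y-x_0\le\ell/4$. On this set the kernels $Q_{s,t_i}$ appearing in $Y_i$
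equal $1+o(1)$ times the corresponding heat kernels. So the kernel of $Y_i$ has
absolute value at least $1/(C\ell)$ there. In the RU-case the same holds after
adding the reflected kernels. Hence, given the noise up to time $t_{i-1}$, the
variable $Y_i$ is Gaussian with variance at least $\ell/C$. Whatever its
conditional mean, $|Y_i|\ge4\ell$ has conditional probability at least
$e^{-C\ell}$. This is at least $N^{-1/2}$ if $c_0$ is small.

Thus, with probability at least $1-(1-N^{-1/2})^N\ge1-e^{-\sqrt N}$, some $i\ge1$
has $|Y_i|\ge4\ell$. This event depends on $W$ alone. Since $h_t-\bar h(t,\cdot)$
is always $2$-Lipschitz, on this event $|h-\bar h-\Gamma|\ge\ell$ at $(t_i,x_0)$
or at $(t_i,x_0+\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clt}]
Let $\sh^N$ be given by \eqref{eq:hc} with the parameter $a_N$ and the initial
value $h^N(0,\cdot)$. Apply Theorem \ref{thm:main} conditionally on the initial
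diagram. It gives
\[
\sqrt N(h^N-\sh)=\sqrt N(\sh^N-\sh)+\tilde\Psi^N+o(1)
\]
locally uniformly, in probability. Here $\tilde\Psi^N$ is the stochastic
integral in \eqref{eq:mild} with the coefficients determined by $\sh^N$.

We have $h^N(0,\cdot)\to\sh(0,\cdot)$ locally uniformly in probability. By
\eqref{eq:hc}, $\sh^N$ converges to $\sh$, and so do the space derivatives for
$t>0$. By dominated convergence the conditional covariance of $\tilde\Psi^N$
converges to that of the stochastic integral for $\sh$, and \eqref{eq:inc} gives
tightness. The limiting conditional law is deterministic. So $\tilde\Psi^N$
converges in law and is asymptotically independent of $\Psi_0^N$.

In $\sqrt N(\sh^N-\sh)$ we may replace $a_N$ by $a$, since $\partial_a\sh^N$ is
bounded. The function
$\sqrt N(e^{ah^N(0,\cdot)/2}-e^{a\sh(0,\cdot)/2})$ converges in law to
$\frac a2\omega(0,\cdot)\Psi_0$. At the point $w$ it is bounded by
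$C_Ne^{a|w|/2}|\Psi_0^N(w)|$, with tight $C_N$. For $t\le T$, bounded $v$,
$|w|\ge R$ and large $R$, we have
$g_t(v-w)e^{a|w|/2}\le e^{-\delta R^2}e^{-\delta w^2}$ with some $\delta>0$. The
tightness hypothesis therefore allows us to pass to the limit in the convolution
\eqref{eq:hc}. Taking logarithms, $\sqrt N(\sh^N-\sh)$ converges locally
uniformly, jointly with $\Psi_0^N$, to $\int Q_{0,t}(\cdot,w)\Psi_0(w)dw$. This
proves the first assertion.

For the second, $v\mapsto(\sh(t,v)+v)/2$ maps $\R$ onto $(0,\infty)$, and its
inverse is $u\mapsto u-\psi(t,u)$. Its derivative $(1+\sh')/2$ is positive and
jointly continuous on $[0,T]\times\R$. The nondecreasing function
$(h^N(t,v)+v)/2$ has the generalized inverse $u-N^{-1}\psi_{p_{N^2t}}(Nu)$. By
Skorohod's representation theorem we may assume that the convergence in the first
assertion holds almost surely. Expanding the two inverses to first order gives the
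stated limit.
\end{proof}

\end{document}
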